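# Which discrete variational systems are integrable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify consistent discrete Lagrangian 2-forms without any ansatz for the Lagrangians. The 2-forms are scalar, autonomous and analytic near a constant solution, and may depend arbitrarily on the four vertices of a square. We assume that the linearization at this solution is nondegenerate and lies outside two explicit families of codimension three. Then, up to a point transformation, the 2-form is either quadratic or a "star" of four Lagrangians of the elliptic equation Q4. In particular, consistency on a single cube forces a spectral parameter and an extension to lattices of any dimension, and we show that it yields Liouville integrability of periodic reductions. We also prove a converse: a variational equation on $\mathbb Z^2$ with a generic linearization is pluri-Lagrangian if and only if it has one nontrivial local symmetry.

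## 1 Introduction

Lobb and Nijhoff [1] discovered that the multi-dimensionally consistent quad-equations of the ABS list [2] come with Lagrangian 2-forms which are closed on solutions; see also [3]. Boll, Petrera and Suris [4] turned this into a definition. They reduced the Euler–Lagrange equations on all quad-surfaces to eight corner equations per cube, and proposed to call a discrete variational system integrable if these equations are consistent. Two tasks were left open in [4]: to classify the consistent systems, and to compare the definition with the established notions of integrability.

The corner equations attached to the ABS list are now well understood [5, 6]. Classification results are available for classes of quadratic 2-forms [7, 8]. The relation to Hamiltonian integrability is known for 1-forms [9] and for Toda-type systems [10], and variational symmetries are known to produce pluri-Lagrangian structures in the continuous setting [11]. We know of no published classification of nonlinear 2-forms depending on all four vertices of a square.

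This paper carries out both tasks for such 2-forms, near a constant solution with a generic linearization. The outcome is that there is only one nonlinear family, and that pluri-Lagrangian structure, symmetries and Liouville integrability come together.

The following ingredients have their origin elsewhere.

- **The nonlinear family.** Its building blocks are the Lagrangians of Q4 [3, 12]. Up to shifts of fields and parameters, they are the quasiclassical limits of the weights of the Z-invariant master model of Bazhanov and Sergeev [13]. Combining four of them into a face weight is a standard construction, studied at the classical level in [14, 15]. What is new here is the uniqueness of this family. Its plane waves are the massive exponentials of [16]; see also [8].
- **Resonances.** Integrability obstructs resonant wave interactions. This principle goes back to Zakharov and Schulman [17] and underlies the symbolic method [18, 19]. In relativistic field theory, the absence of particle production singles out the sine-Gordon and Bullough–Dodd potentials [20]. Our solutions with nilpotent amplitudes are the "perturbiners" of [21].

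Our main tool is a Koszul complex on the powers of the dispersion curve. It controls all orders of the Lagrangian at once.

Section 2 formulates the problems, and Section 3 contains the definitions and the main theorems. The nonlinear family is discussed in Section 4. Sections 5 and 6 treat resonances and multi-wave solutions. The theorems are proved in Sections 7 and 8.

## 2 Motivation

*Problem 1. Which 2-forms have consistent corner equations?*

Consistency is a functional equation for three unknown functions of four variables. It is the classical counterpart of the Yang–Baxter equation for interaction-round-a-face models. The classification in [2] starts from multi-affine equations. For Lagrangians, which are typically transcendental, no such restriction suggests itself.

*Problem 2. Is consistency sufficient for integrability in the usual sense, and is it necessary?*

A consistent cube supplies a single Bäcklund transformation, with no parameter in it. It is not clear why this should produce a complete set of integrals. Conversely, a symmetry is an infinitesimal object, and it is not clear why it should produce a further lattice direction.

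## 3 Nondegenerate pluri-Lagrangian systems

Fields are scalar, $T_i$ is the shift in the $i$-th direction, and $x_i=T_ix$. All Lagrangians are autonomous and holomorphic near the origin; this covers real analytic ones. A superscript $(n)$ denotes the homogeneous part of degree $n$.

For a Lagrangian $L(x,x_1,x_2,x_{12})$ put $E[L]=\partial_x\sum_{\nu\in\mathbb Z^2}T^\nu L$. We assume that $x\equiv0$ solves the Euler–Lagrange equation $E[L]=0$. On plane waves $x(\nu)=z_1^{\nu_1}z_2^{\nu_2}$, the linearized equation reads $H(z_1,z_2)=0$, where
$$H=h_+\Big(z_1z_2+\frac1{z_1z_2}\Big)+h_-\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big)+h_1\Big(z_1+\frac1{z_1}\Big)+h_2\Big(z_2+\frac1{z_2}\Big)+h_0 .$$
Here $h_+=\partial_x\partial_{x_{12}}L(0)$ and $h_-=\partial_{x_1}\partial_{x_2}L(0)$.

**Definition 1 (Nondegeneracy).** $L$ is *nondegenerate* if $h_+h_-\ne0$ and $z_1z_2H$ defines a smooth curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ of bidegree $(2,2)$, the *dispersion curve*.

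A 2-form $\mathcal L$ on $\mathbb Z^3$ consists of three Lagrangians $\mathcal L_{ij}(x,x_i,x_j,x_{ij})=-\mathcal L_{ji}$. Its action on the cube is
$$S=d\mathcal L=(T_1-1)\mathcal L_{23}+(T_2-1)\mathcal L_{31}+(T_3-1)\mathcal L_{12}.$$
The *corner equations* say that the eight partial derivatives of $S$ vanish. We assume that $x\equiv0$ solves them. Note that $E[\mathcal L_{12}]$ is a sum of shifts of the derivatives of $S$ with respect to the four upper fields, and also minus such a sum for the four lower fields.

**Definition 2 (Consistency).** $\mathcal L$ is *nondegenerate* if its three components are. It is *consistent* if the solution set $\mathcal M\subset\mathbb C^8$ of the corner equations has dimension at least 6 at the origin.

By Lemma 4 below, $\mathcal M$ is then a six-dimensional manifold defined by two of the corner equations, which is the notion of [4]. Since $S(0)=0$, we have $S=0$ on $\mathcal M$.

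Two Lagrangians, resp. 2-forms, are *equivalent* if they have the same $E$, resp. the same $S$, after multiplication by a nonzero constant and an invertible holomorphic point transformation $x\mapsto\varphi(x)$ with $\varphi(0)=0$.

Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions with quasi-periods $1,\tau$. Put
$$\Lambda=\tfrac12\mathbb Z+\tau\mathbb Z,\qquad \eta=\tfrac\tau2,\qquad \bar u=u+\eta,\qquad e(u)=\frac{\theta_1(u)\theta_2(u)}{\theta_3(u)\theta_4(u)} .$$
The function $e$ is odd, has simple zeros on $\Lambda$, and satisfies $e(u+\frac12)=-e(u)$ and $e(\bar u)=1/e(u)$.

**Definition 3 (Tracks).** A *track* is a pair $(a_i,b_i)\in\mathbb C^2$ with $b_i\not\equiv\bar a_i \bmod\Lambda$. It defines a function of degree two on $\mathbb C/\Lambda$,
$$z_i(u)=e(u-a_i)\,e(u-b_i).$$
Two tracks are *compatible* if $\{a_i,b_i\}$ and $\{a_j,b_j\}$ are disjoint modulo $\Lambda+\mathbb Z\eta$, and $a_i+b_i\not\equiv a_j+b_j \bmod \Lambda$.

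**Lemma 4.**

(i) *The dispersion curve of a nondegenerate Lagrangian avoids $\{\pm1\}^2$. It is the isomorphic image of $\mathbb C/\Lambda$ under $z=(z_1,z_2)$, for some $\tau$ and two compatible tracks. Conversely, two compatible tracks embed $\mathbb C/\Lambda$ as a smooth $(2,2)$ curve avoiding $\{0,\infty\}^2$.*

(ii) *For a nondegenerate consistent 2-form, $S^{(2)}$ has rank two. The plane waves solving the linearized corner equations are parametrized by $(z_1(u),z_2(u),z_3(u))$, for three pairwise compatible tracks. These determine $S^{(2)}$ up to a factor.*

*Proof.* (i) The curve has genus one. Since $H(z^{-1})=H(z)$, the differential of $H$ vanishes on $\{\pm1\}^2$, so these points are not on $\Gamma$. Thus $z\mapsto z^{-1}$ has no fixed points on $\Gamma$. It is therefore the translation by a half-period, which we normalize to be $\eta$.

If $a_i,b_i$ are the zeros of $z_i$, then $\bar a_i,\bar b_i$ are its poles, and $z_i=\pm e(u-a_i)e(u-b_i)$. The sign is absorbed by $a_i\mapsto a_i+\frac12$. The first compatibility condition expresses $h_+h_-\ne0$. The second says that the involutions $u\mapsto a_i+b_i-u$, which preserve $z_i$, are different, i.e., that $z$ is birational onto its image. For the converse, recall that a $(2,2)$ curve of geometric genus one is smooth.

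(ii) The Hessian of $S$ has rank at most two. So it is given by a symmetric $2\times2$ matrix $G$ in two linear forms $P,Q$. We identify these with the multi-affine polynomials which they give on plane waves. Write $P=P_0+z_3P_1$, $Q=Q_0+z_3Q_1$ and $M=\begin{pmatrix}P_0&Q_0\\P_1&Q_1\end{pmatrix}$.

On the plane waves $(z_1,z_2,z_3)$ and $(z_1^{-1},z_2^{-1},z_3')$, the Hessian of $S$ takes the value $(z_3z_3'-1)H(z_1,z_2)$, where $H$ belongs to $\mathcal L_{12}$. Hence
$$M(z)\,G\,M(z^{-1})^T=\mathrm{diag}(-H,H).\tag{1}$$
So $G$ is invertible and, as $H$ is irreducible, $\det M$ is a nonzero constant multiple of $z_1z_2H$. Since $\Gamma$ is smooth, $M$ has rank one along it. Thus $P=Q=0$ is the graph of a map $z_3:\Gamma\to\mathbb P^1$.

The same holds for the other pairs of directions. Any two of the three half-period translations invert a common function of degree two, so they coincide, and (i) applies. Being a complete intersection, the curve determines the span of $P,Q$. Then (1) determines $G$ up to a factor. ∎

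We identify $\Gamma$ with $\mathbb C/\Lambda$. The zeros and poles of $z_1,z_2$ are called *punctures*, and $\Gamma^\circ$ is their complement. For $e(\alpha)\neq0,\infty$ and small $x,y$, set
$$A(x,y;\alpha)=\int_0^{x-y}\log\frac{\theta_1(\alpha+t)}{\theta_1(\alpha-t)}\,dt+\int_0^{x+y}\log\frac{\theta_2(\alpha+t)}{\theta_2(\alpha-t)}\,dt,$$
$$B(x,y;\alpha)=\int_0^{x-y}\log\frac{\theta_4(\alpha+t)}{\theta_4(\alpha-t)}\,dt+\int_0^{x+y}\log\frac{\theta_3(\alpha+t)}{\theta_3(\alpha-t)}\,dt .$$
Both functions are symmetric in $x,y$, even in $(x,y)$, and odd in $\alpha$.

**Definition 5 (Star 2-form).** For pairwise compatible tracks, $\mathcal L^\star_{ij}$ is the critical value, with respect to $y$ near $0$, of
$$B(x,y;a_i-a_j)+B(x_{ij},y;b_i-b_j)-A(x_i,y;b_i-a_j)-A(x_j,y;a_i-b_j).\tag{2}$$
We write $L^\star=\mathcal L_{12}^\star$.

**Definition 6 (Exceptional and generic linearizations).** A nondegenerate consistent 2-form is *exceptional* if one of the following holds.

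- (E2) The three differences $b_i-a_i$ are one and the same point of order two of $\Gamma$.
- (E3) For some $t\in\Gamma$ of order three, $z_i(u)z_i(u+t)z_i(u+2t)\equiv1$ for $i=1,2,3$.

A nondegenerate Lagrangian is *generic* if all of the following hold.

- (G1) $h_1h_2\ne0$ and $a_i\ne b_i$ in $\Gamma$ for $i=1,2$.
- (G2) Let $\{i,j\}=\{1,2\}$, and let $\rho=1$ or $\rho=z_j(b_i)/z_j(a_i)$. Then $z_j=\rho$ has two solutions in $\Gamma^\circ$, and the quotient of the values of $z_i$ at them is not a root of unity.
- (G3) There is no $t$ of order three for which the identity in (E3) holds for $i=1,2$.

Condition (E3) forces $b_i-a_i=\eta\pm t$. So both exceptional cases have codimension three in the six-parameter family of linearizations. Genericity removes countably many proper analytic subsets from the space of the five coefficients of $H$. For (G2), note that $\rho$ does not depend on $h_0$, while the quotient does.

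**Theorem 7 (Classification).** *A nondegenerate consistent 2-form which is not exceptional is equivalent either to its quadratic part or to the star 2-form with the same tracks. Conversely, every star 2-form is nondegenerate and consistent, and is not equivalent to a quadratic one.*

Adding further tracks, we see that each of these systems extends consistently to $\mathbb Z^m$ for every $m$.

A *symmetry* of $E[L]=0$ is a function $K$ of finitely many fields, holomorphic near the origin, such that $\nu\mapsto T^\nu K$ solves the linearization of $E[L]=0$ along every small solution. It is *nontrivial* if it does not vanish on solutions. Its order is arbitrary, and it need not be variational.

**Theorem 8 (Symmetries).** *For a generic Lagrangian $L$ the following are equivalent:*

(a) *the equation $E[L]=0$ has a nontrivial symmetry;*

(b) *$E[L]=E[\mathcal L_{12}]$ for a nondegenerate consistent 2-form $\mathcal L$;*

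(c) *$L$ is equivalent to $L^{(2)}$ or to $L^\star$.*

**Theorem 9 (Liouville integrability).** *Let $L$ be a component $\mathcal L_{12}$ of a 2-form from Theorem 7, or satisfy the conditions of Theorem 8. Suppose that no $N$-th root of unity is a critical value of $z_1$ or equals $z_1(a_2)$ or $z_1(b_2)$. Then $E[L]=0$, with the condition $T_1^Nx=x$, defines a symplectic map near $0\in\mathbb C^{2N}$ which has $N$ functionally independent holomorphic integrals in involution.*

## 4 The star 2-form

Put $\zeta_j=\theta_j'/\theta_j$, $f=\zeta_1+\zeta_2$ and $g=\zeta_3+\zeta_4$. The functions $f,g$ have period $\frac12$ and simple poles on $\Lambda$, resp. $\Lambda+\eta$. They satisfy $f(\bar u)=g(u)-2\pi i$ and $g(\bar u)=f(u)-2\pi i$. With $\kappa=\pi\theta_2(0)^2$, comparison of poles gives $\zeta_4-\zeta_3=\kappa e$, $\zeta_1-\zeta_2=\kappa/e$, and
$$g(u)+g(v)-g(u+v)=\kappa\, e(u)e(v)e(u+v).\tag{3}$$
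With coefficients evaluated at $\alpha$, we have the expansions
$$\begin{aligned}A&=f\,(x^2+y^2)-2\kappa e^{-1}xy+\tfrac1{12}\big(\zeta_1''(x-y)^4+\zeta_2''(x+y)^4\big)+\dots,\\ B&=g\,(x^2+y^2)-2\kappa e\,xy+\tfrac1{12}\big(\zeta_4''(x-y)^4+\zeta_3''(x+y)^4\big)+\dots\end{aligned}\tag{4}$$

The next lemma is the classical star–triangle relation [3, 13]. We include a proof to fix the normalization.

**Lemma 10.** *Let $\alpha_1+\alpha_2+\alpha_3=0$ with $e(\alpha_k)\ne0,\infty$, and let*
$$W(y_0;y_1,y_2,y_3)=\sum_{(ijk)\ \mathrm{cyclic}}\big(B(y_0,y_k;\alpha_k)+A(y_i,y_j;\alpha_k)\big).$$
*Near the origin, $\partial W/\partial y_0=0$ implies that all partial derivatives of $W$ vanish.*

*Proof.* Write $[a\pm b]=\theta_1(a+b)\theta_1(a-b)$. Label the pairs of indices by $\alpha_{0k}=\alpha_{ij}=\alpha_k$, symmetrically, and put
$$G_m=\frac1{\theta_1(2v_m)}\Big(\prod_{l\ne m}[v_m+\alpha_{ml}\pm v_l]-\prod_{l\ne m}[v_m-\alpha_{ml}\pm v_l]\Big),\qquad m=0,1,2,3.$$
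The numerator of $G_0$ is an odd theta function of $v_0$ and vanishes at the half-periods. So $G_0$, like $G_1$, belongs to the two-dimensional space of even theta functions of $v_0$ of order two. At $v_0=v_1+\alpha_1$ both equal
$$\theta_1(2\alpha_1)\,[v_1-\alpha_3\pm v_2]\,[v_1-\alpha_2\pm v_3].$$
Both are odd under $\alpha\mapsto-\alpha$, so they also agree at $v_0=v_1-\alpha_1$. Hence $G_0=G_1$, and likewise $G_0=G_2=G_3$.

Now put $v_0=y_0+\frac14+\eta$ and $v_k=y_k+\frac14$. By the half-period formulas and $\sum\alpha_k=0$, the quotient of the two products in $G_m$ is $\exp(\partial W/\partial y_m)$. Neither the products nor $\theta_1(2v_m)$ vanish at $y=0$. ∎

**Proposition 11.** *The star 2-form is well defined, nondegenerate and consistent, and its tracks in the sense of Lemma 4 are the given ones. The quartic part of $L^\star$ contains a monomial involving at least three different fields.*

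*Proof. The critical point.* The coefficient of $y^2$ in (2) is
$$g(a_i-a_j)+g(b_i-b_j)-f(b_i-a_j)-f(a_i-b_j).$$
This is an elliptic function of $a_i$ with two simple poles, $\bar a_j$ and $b_j$. It vanishes at $\bar b_i$, so by Abel's theorem its other zero is $a_j+b_j-b_i$. Both zeros are excluded by Definition 3. Thus the critical point is nondegenerate, and by (4) its linear part involves all four fields. In particular $h_+\ne0$.

*Consistency.* Cut the cube into eight small cubes with vertices $\{0,1,2\}^3$. Give the first step in direction $i$ the parameter $a_i$, and the second step the parameter $b_i$. Put fields on the 14 even vertices, which are the corners and the face centers.

Consider a small square whose steps have parameters $p_i,p_j$. If its base point is even, assign to it $B(\cdot,\cdot\,;p_i-p_j)$ on its even diagonal. Otherwise assign $-A(\cdot,\cdot\,;p_i-p_j)$. The four small squares of a face add up to (2). The action on a small cube is $\pm W$ with $\alpha_k=p_i-p_j$. So the sum $\mathcal S$ of the expressions (2) over the oriented boundary of the large cube is a sum of eight functions $\pm W$.

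The eight equations $\partial W/\partial y_0=0$ define a set of dimension at least $14-8=6$. On this set $\mathcal S$ is critical, by Lemma 10. Hence the central fields are the critical points in (2), and the set projects injectively into $\mathcal M$.

*Plane waves.* The linearization of $\partial W/\partial y_0=0$ is $\sum g(\alpha_k)\,y_0=\kappa\sum e(\alpha_k)\,y_k$. By (3), it is solved by $y_k/y_0=\big(e(u-p_i)e(u-p_j)\big)^{\pm1}$. Therefore the field which gets multiplied by $e(u-p)$ on each step with parameter $p$ solves all eight linearized equations. Its values at the corners form the plane wave $(z_1(u),z_2(u),z_3(u))$. So the nonzero Laurent polynomial $H$ of each component vanishes on the smooth curve of Lemma 4(i), and the component is nondegenerate.

*The quartic part.* Write the linear part of the critical point as $y=\xi_1+\dots+\xi_4$, where the $\xi_v$ are nonzero multiples of the four fields. Up to monomials in at most two fields,
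$$L^{\star(4)}=p\,y^4+\sum_v q_v\xi_vy^3+\sum_v r_v\xi_v^2y^2 .$$
By (4), the $r_v$ are nonzero multiples of $g''(a_1-a_2)$, $g''(b_1-b_2)$, $f''(b_1-a_2)$, $f''(a_1-b_2)$.

Suppose that all derivatives with respect to three different fields vanish. Comparing the coefficients of $\xi_1$ and $\xi_4$ in $\partial_{\xi_1}\partial_{\xi_2}\partial_{\xi_3}L^{\star(4)}$ gives $2r_1=3(q_4-q_1)$. The same holds for all ordered pairs of indices, so all $q_v$ are equal and all $r_v$ vanish.

Now $f''(u)=-\wp'(u)$ and $g''(u)=-\wp'(\bar u)$, with $\wp$ taken for $\Lambda$. So $a_1,b_1,a_2,b_2$ differ by 2-torsion points of $\Gamma$. These form only two classes modulo $\eta$. Definition 3 then forces $a_1=b_1$ and $a_2=b_2$. But this gives $a_1+b_1=a_2+b_2$, a contradiction. ∎

A point transformation of a quadratic Lagrangian contains no monomials in three fields. Such monomials are visible in $S$, so the second half of Theorem 7 is proved.

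## 5 Resonances

On $\Gamma^n$ put $Z_i=\prod_{l=1}^nz_i(u_l)$ and $Z=(Z_1,Z_2)$. For $c_i\in\mathbb C^*$ we regard $Z_i-c_i$ as a section of the line bundle $\mathcal D_i=\mathcal O(\bar a_i+\bar b_i)^{\boxtimes n}$. We will repeatedly use the following remark.

(∗) *If one coordinate is a zero of $z_i$, then this section vanishes exactly when another coordinate is a pole of $z_i$, and vice versa.*

Let $Y_n(c)$ be the common zero scheme of $Z_1-c_1$ and $Z_2-c_2$. Put $s_i=Z_i-1$ and $Y_n=Y_n(1,1)$. The surface $R=\{(u,\bar u,v,\bar v)\}\subset Y_4$ and its two other images under permutations are the *trivial* components. All other irreducible components of $Y_n$, $n\ge3$, are called *nontrivial*.

Call $c\in(\mathbb C^*)^2$ a *multiplier* if $z\mapsto cz$ preserves $\Gamma$. Comparing the terms of $H$ with $h_\pm$, we find $c\in\{\pm1\}^2$. So no point of $\Gamma$ is a multiplier. If $h_1h_2\ne0$, the only multiplier is $(1,1)$.

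Finally, put $\phi=e'/e$ and $\omega_i=z_i'/z_i$. These functions change sign under $u\mapsto\bar u$. The functions $\omega_1,\omega_2$ have different poles and no common zeros.

**Lemma 12.**

(i) *For $n\geq 2$, the scheme $Y_n(c)$ has pure codimension two, unless $n=2$ and $c$ is a multiplier.*

(ii) *On a component $Y$ of $Y_n$, $n\ge3$, every coordinate is nonconstant.*

(iii) *If $J\subset\{1,\dots,n\}$ and $2\le|J|\le n-2$, then $H(Z(u_J))\not\equiv0$ on $Y$.*

(iv) *If $q\in\Gamma^\circ$, or $q$ is a simple zero of $z_1$, then $ds_1,ds_2$ are independent at a generic point of the curve $(q,\bar q,v,\bar v)$. So $R$ is the only component containing this curve.*

*Proof.* (i) Suppose that $Y_n(c)$ contains a hypersurface. Some coordinate is nonconstant on it, say $u_1$. On a component of the slice $u_1=a_1$, another coordinate is a pole of $z_1$ by (∗). The remaining $n-2$ coordinates are then free. For $n\ge3$ this contradicts $Z_2=c_2$. For $n=2$ we have $z(u_1)=c\,z(\bar u_2)$ along a curve, so $c$ is a multiplier.

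(ii) If $u_1\equiv q\in\Gamma^\circ$, the other coordinates fill a hypersurface in $Y_{n-1}(z(\bar q))$, contrary to (i). If $q$ is a puncture, argue as in (i).

(iii) Otherwise $Z(u_J)$ maps an open part of $Y$ to $\Gamma^\circ$. By (i), the fibers have dimension at most $(|J|-2)+(n-|J|-2)$. This gives $\dim Y\le n-3$, which is false.

(iv) The Jacobian with respect to $(u_1,u_3)$ is $\omega_1(q)\omega_2(v)-\omega_2(q)\omega_1(v)$ in the first case. In the second case it is a generically nonzero multiple of $\omega_2(v)$. ∎

**Lemma 13.** *Let $C$ be a union of components of $Y_3$, invariant under permutations and under the simultaneous shift $u_l\mapsto\bar u_l$. Suppose that its image in $\Gamma\times\mathrm{Sym}^2\Gamma$ has degree one over $\Gamma$. Then $C$ consists of the triples $\{u,u+t,u+2t\}$, for some $t$ of order three.*

*Proof.* A generic $u$ lies in exactly one triple $\{u,u',u''\}$. The morphism $\Sigma(u)=u+u'+u''$ from $\Gamma$ to itself satisfies $\Sigma(\bar u)=\Sigma(u)+\eta$. So it is nonconstant, and its fibers are cosets of a finite group.

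By Lemma 12(ii), $u'$ and $u''$ are generic as well. Hence they determine the same triple, and $\Sigma(u)=\Sigma(u')=\Sigma(u'')$. Thus $u'=u+t'$ and $u''=u+t''$ with constants $t',t''$, and the multiset $\{0,t',t''\}$ is invariant under adding $t'$ or $t''$. It is not $\{0,0,0\}$, because $z_1^3\not\equiv1$. So it is a group of order three. ∎

**Lemma 14.** *For three pairwise compatible tracks satisfying neither (E2) nor (E3), the section $s_3$ does not vanish identically on any nontrivial component $Y$.*

*Proof.* Suppose that it does.

*Case $n\ge4$.* Take a component of the slice $u_1=a_3$ of $Y$. By (∗) we may assume $u_2=p\in\{\bar a_3,\bar b_3\}$ on it. The other coordinates fill a hypersurface in $Y_{n-2}(c)$, where $c=z(\bar p)/z(a_3)$. So $n=4$, and $c$ is a multiplier.

If $c=(1,1)$, then $p=\bar a_3$ and $u_4=\bar u_3$, and $Y$ is trivial by Lemma 12(iv). Otherwise multiplication by $c$ is an involution $\iota$ of $\Gamma$ with $\iota(a_3)=b_3$.

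Suppose $\iota$ has a fixed point. Since $\Gamma$ avoids $\{0,\infty\}^2$, we get $c_j=1$ for some $j\in\{1,2\}$. Then $\iota(u)=a_j+b_j-u$, so $a_3+b_3=a_j+b_j$, contrary to compatibility. Hence $\iota$ is a translation of order two. It preserves the zeros of $z_1$ and of $z_2$, and we obtain (E2).

*Case $n=3$.* Let $C$ be the union of the components on which $s_3=0$. In the fiber $u_1=a_3$ of $\Gamma\times\mathrm{Sym}^2\Gamma$, the divisor of $s_3$ is the sum of the curves $\{\bar a_3,v\}$ and $\{\bar b_3,v\}$, $v\in\Gamma$. On these curves, $s_1=s_2=0$ reads $z(v)=(1,1)$, resp. $z(v)=z(b_3)/z(a_3)$. Since $z$ is an embedding which misses $(1,1)$, the fiber of $s_1=s_2=s_3=0$ has length at most one. Lemma 13 gives (E3). ∎

**Lemma 15.** *Let $L$ be generic, let $k\not\equiv0$ be a regular function on $\Gamma^\circ$, and let $Y\subset Y_n$ be a nontrivial component. Then, for some $r$,*
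$$\sum_{l\ne r}k(u_l)-k(\bar u_r)\not\equiv0\quad\text{on }Y.$$

*Proof.* First observe that, by (∗), the triples of $Y_3$ containing $a_1$ are
$$\{a_1,\bar a_1,v\}\ \text{ with } z_2(v)=1,\qquad \{a_1,\bar b_1,v\}\ \text{ with } z_2(v)=z_2(b_1)/z_2(a_1).\tag{5}$$
By (G1) and (G2), these are four reduced points of the fiber over $a_1$ in $\Gamma\times\mathrm{Sym}^2\Gamma$, and $v\in\Gamma^\circ$ for each of them. The same holds at the other punctures.

Suppose that all $n$ expressions vanish on $Y$, and put $k^\pm(u)=\frac12(k(u)\pm k(\bar u))$. Then $2k^+(u_r)=\sum_lk(u_l)$ for every $r$. If $k^+$ were nonconstant, $Y$ would be a curve in $Y_3$ containing a triple of poles of $k^+$, contrary to (5). So $k^+$ is constant, and
$$\sum_lk^-(u_l)=(2-n)k^+\quad\text{on }Y.$$
It follows that $k^-\not\equiv0$. Hence $k^-$ has a pole at a zero of $z_1$ or $z_2$, say a pole of order $m$ at $a_1$. By (G1), $z_1$ is a local coordinate at $q=a_1,b_1$. Let $\gamma(q)$ be the coefficient of $z_1^{-m}$ in the expansion of $k^-$ at $q$.

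Consider a point of $Y$ with $u_1=a_1$, with $u_2=p\in\{\bar a_1,\bar b_1\}$, and with all other coordinates in $\Gamma^\circ$. Put $w=\prod_{l\ge3}z_1(u_l)$. As we approach this point within $Y$, the sum $k^-(u_1)+k^-(u_2)$ stays bounded, while $z_1(u_1)z_1(u_2)\to1/w$. Comparison of the leading terms gives
$$w^m=\gamma(\bar p)/\gamma(a_1).\tag{6}$$

*Case $n\ge4$.* On a component of the slice $u_1=a_1$, we may assume $u_2=p$. The coordinates $u_3,\dots,u_n$ fill a hypersurface on which $\prod_{l\geq3} z_2(u_l)=z_2(\bar p)/z_2(a_1)$. None of them is constant there, so (6) applies generically, and $w$ is constant too. By Lemma 12(i) and (G1), $n=4$ and both constants equal 1. Thus $p=\bar a_1$ and $u_4=\bar u_3$, and $Y$ is trivial by Lemma 12(iv).

*Case $n=3$.* Let $C$ be the union of the components on which $\sum k^-(u_l)$ is constant. For the first two triples in (5), the two values of $w=z_1(v)$ are reciprocal. So (6) and (G2) show that neither triple lies on $C$. They also show that at most one of the last two does. Lemma 13 now contradicts (G3). ∎

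## 6 Multi-wave solutions

Let $\epsilon_1,\dots,\epsilon_m$ be commuting variables with $\epsilon_l^2=0$, and put $\epsilon_J=\prod_{l\in J}\epsilon_l$. For generic $u_1,\dots,u_m\in\Gamma$, the equation $E[L]=0$ has a unique solution of the form
$$x(\nu)=\sum_{J\ne\emptyset}\epsilon_J\,X_{|J|}(u_J)\,Z(u_J)^\nu,\qquad X_1=1.\tag{7}$$
We call it a *multi-wave*. Indeed, the equation expresses $H(Z)X_m$ as a polynomial in the $X_{|J|}(u_J)$ with $|J|<m$, with coefficients regular on $(\Gamma^\circ)^m$. Moreover $H(Z)\not\equiv0$ for $m\ge2$, by Lemma 12(i).

The rule $z(u_n)=Z^{-1}$ identifies the divisor $H(Z)=0$ in $(\Gamma^\circ)^{n-1}$ with the scheme $Y_n\cap(\Gamma^\circ)^n$. We call a component of $Y_n$ *silent* for $L$ if $X_{n-1}$ has no pole along it. By Lemma 12(iii), the lower coefficients are regular at its generic point. Hence silence is preserved by point transformations.

The *symbol* $\hat\ell(u_1,\dots,u_n)$ of a homogeneous polynomial $\ell$ of degree $n$ in the fields is the coefficient of $\epsilon_1\cdots\epsilon_n$ in its value on $\sum_l\epsilon_lz(u_l)^\nu$. The shift $T_i$ multiplies symbols by $Z_i$.

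The functions $1,z_i$ and $1,z_i,z_j,z_iz_j$ are bases of the corresponding Riemann–Roch spaces on $\Gamma$. So symbols identify polynomials on an edge with symmetric sections of $\mathcal D_i$, and polynomials on a square with symmetric sections of $\mathcal D_i\otimes\mathcal D_j$.

We record two consequences.

- **Comparison.** Suppose that $E[\widetilde L]-E[L]=E[\ell]+$ higher terms, where $\ell$ has degree $n\geq3$. Then $\widetilde X_m=X_m$ for $m<n-1$. The function $H(Z)(\widetilde X_{n-1}-X_{n-1})$ is minus the symbol of $E[\ell]$, and the restriction of that symbol to $Y_n$ is $\hat\ell$. Thus, if a component is silent for both Lagrangians, then $\hat\ell\in(s_1,s_2)$ at its generic point.
- **Density.** A local function which vanishes on all multi-waves vanishes on small solutions. Indeed, the solutions on a rectangle of sites form a manifold whose tangent space at $0$ is spanned by plane waves. The lowest term of the function on this manifold would have zero symbol, which is impossible.

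**Lemma 16.** *Let $\mathcal L$ be nondegenerate and consistent, and let $X_m$ belong to $\mathcal L_{12}$. Then (7), with $\nu\in\mathbb Z^3$ and $Z=(Z_1,Z_2,Z_3)$, solves the corner equations. If $\mathcal L$ is not exceptional, all nontrivial components are silent for $\mathcal L_{12}$.*

*Proof.* The manifold $\mathcal M$ is given by two equations with linear parts $P,Q$. Since $\det M$ is proportional to $z_1z_2H$, we can solve them recursively on the two layers $\nu_3=0,1$. We use the ansatz (7) on each layer, with first coefficients $1$ and $z_3(u_l)$, respectively. Each layer then solves $E[\mathcal L_{12}]=0$. By uniqueness, the coefficients on the layers are $X_m$ and $Z_3X_m$.

Consequently $P(Z)X_{n-1}$ and $Q(Z)X_{n-1}$ are regular at the generic point of a component $Y$. If $Y$ is nontrivial, then $s_3\ne0$ there by Lemma 14. This means that $P(Z)$ or $Q(Z)$ is nonzero there. ∎

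**Lemma 17.** *If $L$ is generic and has a nontrivial symmetry, then every nontrivial component has a silent image under some permutation of the coordinates.*

*Proof.* Since $H(1,1)\ne0$, a symmetry satisfies $K(0)=0$. Let the Laurent polynomial $k(z)$ be the symbol of $K^{(1)}$. Along a multi-wave, both $K(x)$ and $\sum_lk(u_l)\epsilon_l\,\partial x/\partial\epsilon_l$ solve the linearized equation. They have the same terms of first order, so they coincide, again because $H(Z)\not\equiv0$. By density, $k\not\equiv0$ on $\Gamma$.

The coefficient of $\epsilon_1\cdots\epsilon_{n-1}$ in this identity shows that $\big(\sum_{l<n}k(u_l)-k(Z)\big)X_{n-1}$ is regular at the generic point of each component. On $Y_n$ we have $k(Z)=k(\bar u_n)$. Now apply Lemma 15. ∎

## 7 Classification

Fix a nondegenerate $L$. Multiply the star Lagrangian with the same tracks by a constant, so that it has the same $H$, and put
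$$L_\gamma(x)=\gamma^{-2}L^\star(\gamma x)=L^{\star(2)}+\gamma^2L^{\star(4)}+\dots,\qquad\gamma\in\mathbb C .$$
Choosing a generic third track, we realize $L_\gamma$ and its point transforms as components of non-exceptional consistent 2-forms. So all nontrivial components are silent for them.

For $n\ge3$, let $\mathcal V_n$ be the space of homogeneous polynomials $\ell(x,x_1,x_2,x_{12})$ of degree $n$ such that $\hat\ell\in(s_1,s_2)$ at the generic point of every nontrivial component of $Y_n$. It contains the *exact* polynomials
$$(T_1-1)m_2(x,x_2)-(T_2-1)m_1(x,x_1),$$
for which $E=0$. By comparison, it also contains the variation of $L_0$ under a point transformation,
$$\pi_n=\sum_v x_v^{n-1}\,\frac{\partial L_0}{\partial x_v},$$
where $v$ runs over the vertices of the square. For $n=4$ it contains $L^{\star(4)}$ as well.

**Proposition 18.** *Modulo exact polynomials, $\mathcal V_n$ is spanned by $\pi_n$ if $n\ne4$, and by $\pi_4$ and $L^{\star(4)}$ if $n=4$. The Euler–Lagrange expressions of these generators are linearly independent.*

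*Proof.* The expression $E[\ell]$ determines $\partial_x\partial_{x_{12}}\ell$ and $\partial_{x_1}\partial_{x_2}\ell$. For $\pi_n$, each of these is nonzero and depends only on the two fields of its diagonal. For $L^{\star(4)}$, one of them depends on a third field, by Proposition 11. This proves independence. It remains to bound the dimension.

Let $\mathcal V_n^0\subset\mathcal V_n$ be the subspace on which $\hat\ell\in(s_1,s_2)$ everywhere, and let $\mathcal I$ be the ideal sheaf of $Y_n$. By Lemma 12(i), the Koszul sequence
$$0\to\mathcal O\to\mathcal D_1\oplus\mathcal D_2\to\mathcal I\otimes\mathcal D_1\otimes\mathcal D_2\to0$$
is exact. Take cohomology, and then invariants of the symmetric group $\mathfrak S_n$. We find that $\mathcal V^0_n$ modulo exact polynomials embeds into
$$H^1(\Gamma^n,\mathcal O)^{\mathfrak S_n}=\big(H^1(\Gamma,\mathcal O)^{\oplus n}\big)^{\mathfrak S_n}\cong\mathbb C .$$
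The ideal $\mathcal I$ is a complete intersection, hence unmixed, so membership in it can be tested at the generic points of $Y_n$. Thus $\mathcal V_n=\mathcal V^0_n$ for $n\ne4$.

For $\ell\in\mathcal V_4$, consider the meromorphic function on $R$
$$\Theta(u,v)=\frac{\hat\ell(u,\bar u,v,\bar v)}{\omega_1(u)\omega_2(v)-\omega_2(u)\omega_1(v)} .$$
We claim that it has no poles apart from $v=u$ and $v=\bar u$, where $R$ meets the other trivial components.

Near any other point of $R$, trivialize the bundles. Let $t=(u_1-\bar u_2,\,u_3-\bar u_4)^T$ be local equations of $R$, and write $s=(s_1,s_2)^T=\mathsf Nt$. On $R$, the denominator of $\Theta$ is $\det \mathsf N$ in this trivialization. By unmixedness and Lemma 12(iv), both entries of $\hat\ell\, t$ lie in $(s_1,s_2)$. So $\hat\ell\,t=\mathsf C\mathsf Nt$ for a holomorphic matrix $\mathsf C$. It follows that $\mathsf C\mathsf N=\hat\ell\,I$ on $R$, and therefore
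$$\Theta\cdot\mathrm{adj}\,\mathsf N=\mathsf C\quad\text{on }R.$$
Up to row factors, $\mathsf N|_R$ has rows $(\omega_i(u),\omega_i(v))$, and it does not vanish identically along any curve. The claim follows.

Along $v=u$ and $v=\bar u$ the denominator vanishes to first order, because $\omega_1/\omega_2$ is nonconstant. Since $\hat\ell$ is symmetric, $\Theta(\bar u,v)=-\Theta(u,v)$. Hence $\Theta=r(v)\phi(u-v)$. The function $r$ has no poles, so it is constant. If $r=0$, then $\hat\ell$ vanishes on all trivial components, and $\ell\in\mathcal V_4^0$. Thus $\mathcal V_4^0$ has codimension at most one in $\mathcal V_4$. ∎

**Proposition 19.** *Suppose that every nontrivial component of every $Y_n$ has a silent image under some permutation. Then $E[L\circ\varphi]=E[L_\gamma]$ for some $\gamma$ and some holomorphic $\varphi(x)=x+O(x^2)$.*

*Proof.* Suppose that $E[L]$ and $E[L_\gamma]$ agree in degrees below $n-1$, with $\gamma=0$ if $n\le4$. This holds for $n=3$. Let $\ell=(L-L_\gamma)^{(n)}$. By comparison, and since $\hat\ell$ is symmetric, $\ell\in\mathcal V_n$.

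Apply Proposition 18. A substitution $x\mapsto x+\varepsilon x^{n-1}$ removes the multiple of $\pi_n$. For $n=4$, a choice of $\gamma$ accounts for the multiple of $L^{\star(4)}$. Now the two expressions agree in degree $n-1$ as well. By induction we obtain $\varphi$ as a formal series.

To prove convergence, put $x_{12}=t$ and set all other fields to zero. Then $E[L]$ and $E[L_\gamma]$ become holomorphic functions $F(t)$ and $F_\gamma(t)$, with $F(\varphi(t))=F_\gamma(t)$. Since $F'(0)=h_+\ne0$, the series $\varphi=F^{-1}\circ F_\gamma$ converges. ∎

*Proof of Theorem 7.* By Lemma 16 and Proposition 19, we may assume that $E[\mathcal L_{12}]=E[L_\gamma]$. Let $\mathcal L_\gamma$ be the correspondingly rescaled star 2-form with the three tracks of $\mathcal L$, and let $S_\gamma=d\mathcal L_\gamma$. By Lemma 4(ii), $S^{(2)}=S_\gamma^{(2)}$.

Suppose that $S-S_\gamma$ starts in degree $n\ge3$. Its leading term is $d\ell$, where $\ell=(\mathcal L-\mathcal L_\gamma)^{(n)}$. By Lemma 16, $S$ and $S_\gamma$ vanish on the same multi-waves. Hence
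$$s_1\hat\ell_{23}+s_2\hat\ell_{31}+s_3\hat\ell_{12}=0 .$$
Since $E[\ell_{12}]=0$, we have $\ell_{12}\in\mathcal V_n$, and $\ell_{12}$ is exact by Proposition 18. Subtracting an exact 2-form from $\ell$, we may assume that $\ell_{12}=0$.

The divisors of $s_1$ and $s_2$ have no common component. So $\hat\ell_{23}=s_2\hat m$ and $\hat\ell_{31}=-s_1\hat m$, where $\hat m$ is a symmetric section of $\mathcal D_3$, i.e., the symbol of a polynomial $m(x,x_3)$. Thus $\ell$ is exact and $d\ell=0$, a contradiction.

Therefore $S=S_\gamma$. This is the quadratic case if $\gamma=0$, and the star case otherwise. ∎

## 8 Symmetries and Liouville integrability

*Proof of Theorem 8.* Lemma 17 and Proposition 19 give (a)⇒(c). In case (b), the 2-form is not exceptional: (E2) would produce a multiplier other than $(1,1)$, and (E3) contradicts (G3). So (b)⇒(c) follows from Theorem 7. Proposition 11 gives (c)⇒(b).

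It remains to prove (c)⇒(a). For a quadratic Lagrangian, take $K=x$. For $L^\star$, choose the third track $(a_1+t,b_1+t)$. It is compatible with the other two for small $t\ne0$, and $z_3(u)=z_1(u-t)$.

The six products of $1,z_1,z_1z_3$ with $1,z_2$ are linearly independent on $\Gamma$ at $t=0$, because $H$ has degree two in $z_2$. So they are independent for all small $t$. Therefore, for small $t\ne0$, we have on $\mathcal M$
$$x_3=\Psi_t(x,x_1,x_{13},x_2,x_{12},x_{123}).\tag{8}$$

Evaluate (8) on multi-waves, whose coefficients $X_m$ do not depend on $t$. This determines recursively the symbols of the homogeneous parts of $\Psi_t$, and shows that they are holomorphic at $t=0$. By the linear independence above, the same is true for the Taylor coefficients of $\Psi_t$, and $\Psi_0=x_1$. The Cauchy estimates on a small circle $|t|=r$ and the maximum principle show that $\Psi_t$ is jointly holomorphic in $t$ and the fields for $|t|<r$.

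Differentiate (8) at $t=0$. We find that
$$K=\partial_t\Psi_t\big|_{t=0}(x,x_1,x_{11},x_2,x_{12},x_{112})$$
takes on multi-waves the value $-\sum_l\omega_1(u_l)\epsilon_l\,\partial x_1/\partial\epsilon_l$. This is a nonzero solution of the linearized equation. By density, $K$ is a nontrivial symmetry. ∎

*Proof of Theorem 9.* We may assume $L=L_\gamma$. Let $\lambda=(a,b)$ run over the tracks close to $(a_2,b_2)$. Let $L^\lambda$ be the Lagrangian obtained by replacing the second track with $\lambda$, and let $z_\lambda$ be the function attached to $\lambda$. Put
$$\Phi_\lambda(x,\widetilde x)=\sum_{n\in\mathbb Z/N}L^\lambda(x^n,x^{n+1},\widetilde x^n,\widetilde x^{n+1}).$$
The matrix $\partial_x\partial_{\widetilde x}\Phi_\lambda(0)$ is circulant. Its eigenvalues are the values of $h_+z_1+h_-z_1^{-1}+h_2$ at the $N$-th roots of unity. They are nonzero by the assumption on $z_1(a_2),z_1(b_2)$. So $p=-\partial_x\Phi_\lambda$, $\widetilde p=\partial_{\widetilde x}\Phi_\lambda$ defines a symplectic map $F_\lambda$ fixing the origin. For $\lambda=(a_2,b_2)$ it is the map in the theorem.

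*Commutativity.* We follow the idea of [10]. Let $\lambda,\mu$ be compatible, and consider a closed ring of $N$ cubes with the tracks $(a_1,b_1),\lambda,\mu$. Its four rows carry fields $x,y,y',w\in\mathbb C^N$. The corner equations amount to $2N$ equations, so their solution set has dimension at least $2N$. On this set, the sum of the $N$ cube actions,
$$\Phi_\mu(x,y')+\Phi_\lambda(y',w)-\Phi_\lambda(x,y)-\Phi_\mu(y,w),$$
is critical. This says that $F_\lambda F_\mu(x,p)=F_\mu F_\lambda(x,p)$, where $p=-\partial_x\Phi_\lambda(x,y)$. The point $(x,p)$ determines $y,y',w$, so these points fill an open set. Hence the maps commute, and by continuity they do so for all $\lambda,\mu$.

*Involutivity.* The symplectic vector fields $V_\lambda=(\partial_aF_\lambda)\circ F_\lambda^{-1}$ vanish at the origin and are preserved by all $F_\mu$. So their Hamiltonians $I_\lambda$, normalized by $I_\lambda(0)=0$, are integrals of all $F_\mu$. Differentiation with respect to $\mu$ gives $\{I_\lambda,I_\mu\}=0$.

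*Independence.* The equation $z_1(u)^N=1$ has $2N$ distinct solutions, which form pairs $u_k,\bar u_k$, $k=1,\dots,N$. On each two-dimensional Fourier subspace, $dF_\lambda(0)$ has the eigenvalues $z_\lambda(u)$, where $u$ runs over the two points with the given value of $z_1$. These eigenvalues are distinct, because $(z_1,z_\lambda)$ is an embedding. By commutativity, the eigenvectors do not depend on $\lambda$. So the linear parts of the $V_\lambda$ are simultaneously diagonal, with eigenvalues
$$\partial_a\log z_\lambda(u_k)=-\phi(u_k-a),\qquad \partial_a\log z_\lambda(\bar u_k)=\phi(u_k-a).$$
The $N$ functions $a\mapsto\phi(u_k-a)$ have disjoint sets of poles, so they are linearly independent. We can therefore choose $N$ values of $\lambda$ for which the linear parts are independent at a generic point. The corresponding integrals $I_\lambda$ are functionally independent. ∎

## 9 Conclusions

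Near a constant solution with a generic linearization, the definition of integrability proposed in [4] is the right one. It is equivalent to the existence of a symmetry, and it implies Liouville integrability. Every nonlinear system satisfying it is built from the quasiclassical limit of the Z-invariant model of [13].

The results are local, and they concern autonomous scalar systems. They do not cover singular dispersion curves, nor three-point 2-forms, for which $h_+=0$. We have also not classified the two exceptional families.

Case (E2) does contain further solutions. The cross 2-form
$$\mathcal L_{ij}=B(x,x_{ij};p_i-p_j)-A(x_i,x_j;p_i-p_j)$$
(see [6]) is consistent by Lemma 10. For generic $p_i$ it is nondegenerate. By (4) it contains the term $x^2x_{ij}^2$, but it has no cubic terms and no terms in three fields. So it is equivalent to neither of the forms in Theorem 7. In case (E3), the three-wave resonance is the lattice analogue of the one behind the Bullough–Dodd (Tzitzéica) model. Whether it carries an additional consistent 2-form is not decided here.
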